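\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\WR}{\mathsf{WR}}
\newcommand{\bwr}{\underline{\mathsf{WR}}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{Fixed-parameter debordering of Waring rank by long division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A debordering theorem bounds the cost of computing a polynomial exactly by the cost of approximating it.
Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov proved that a form of degree $d$ and border Waring rank $r$ has Waring rank at most $4^r\cdot d$.

We give a short, self-contained proof of this theorem, consisting of a dimension count and one induction by polynomial division.
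It does not examine the approximating decompositions, and it treats all degrees at once.
The only property of the form that it uses is that the partial derivatives of each order span a space of dimension at most $r$.
Under this weaker hypothesis, the same argument gives the bound $2^{r+o(r)}\cdot d$.
\end{abstract}

\section{Introduction}

Let $f$ be a \emph{form}, that is, a homogeneous polynomial, of degree $d\geq1$ over $\bbC$.
Its \emph{Waring rank} $\WR(f)$ is the least number of terms in an expression
\[
f=\ell_1^d+\dots+\ell_s^d
\]
with linear forms $\ell_i$.
Its \emph{border Waring rank} $\bwr(f)$ is the least $r$ for which forms of Waring rank at most $r$ come arbitrarily close to $f$.
The two can be far apart.
The monomial $x_1^{d-1}x_2$ has Waring rank $d$~\cite{Old}, yet it is proportional to the derivative of $(x_1+tx_2)^d$ at $t=0$, so difference quotients approximate it with two powers.

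To \emph{deborder} Waring rank is to bound $\WR(f)$ in terms of $r=\bwr(f)$ and $d$.
Dutta, Gesmundo, Ikenmeyer, Jindal and Lysikov~\cite{DGIJL} found the first general bound that is linear in $d$, namely $4^r\cdot d$.
Shpilka~\cite{Shp} then obtained the asymptotically stronger bound $r^{10\sqrt r}\cdot d$, with a proof that builds on their structure lemmas and uses their theorem as its base case.
See~\cite{DL} for a survey.

The argument of~\cite{DGIJL} follows the approximating linear forms as they degenerate.
For $d\geq r-1$, it groups them by their projective limits, brings each group to a standard form, determines the shape of the limit of each group by a double induction, and excludes cancellation between groups by a multivariate version of Jordan's lemma.
(A second proof there replaces these steps by theorems on smoothable schemes.)
The resulting generalized additive decomposition is turned into a sum of powers using essential variables and the ranks of binary monomials.
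The range $d<r-1$ is handled separately.

\subsection*{Main result}

We give a proof that needs none of these steps.

\begin{theorem}[{Fixed-parameter debordering, \cite[Thm.~1]{DGIJL}}]\label{thm:main}
Every form $f$ of degree $d$ and border Waring rank $r$ satisfies $\WR(f)\leq 4^r\cdot d$.
\end{theorem}

Border rank enters only through the classical fact that the partial derivatives of $f$ of any given order span at most $r$ dimensions, so the theorem holds for every form with this property.
The proof is complete at the end of Section~\ref{sec:proof}.
In Section~\ref{sec:sharper}, a more careful count recovers the finer bound $\binom{2r-2}{r-1}\cdot d$ of~\cite[Thm.~14]{DGIJL} and lowers it to $2^{r+o(r)}\cdot d$.
This does not reach Shpilka's bound, but it holds under a weaker hypothesis.

\subsection*{Proof ideas}

A form with few independent derivatives satisfies many differential equations.
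Write $y_i$ for $\partial/\partial x_i$.
In any $k+1$ directions there are more than $r$ derivatives of order $\lceil r/k\rceil$, so some combination of them annihilates $f$.
In a single direction, order $d+1$ suffices.
In suitable coordinates we therefore find a triangular system of forms annihilating $f$,
\[
G_1(y_1),\quad G_2(y_1,y_2),\quad\dots,\quad G_n(y_1,\dots,y_n),
\]
of degrees $d+1,\ r,\ \lceil r/2\rceil,\ \lceil r/3\rceil,\dots$, with $G_k$ monic in $y_k$.
Now treat the $y_i$ as unknowns and solve $G_1=c_1,\dots,G_n=c_n$ one variable at a time, choosing the constants $c_k$ so that all roots are simple.
Long division shows that the solutions, read as linear forms, give a Waring decomposition of $f$.
The number of solutions is the product of the degrees, and only the first degree depends on $d$.

For example, $f=2x_1^{d-1}x_2+(d-1)x_1^{d-2}x_3^2$ with $d\geq2$ is annihilated by the triangular system $y_1^{d+1}$, $y_2^2$, $y_3^2-y_1y_2$.
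So it is a linear combination of the powers $(a_1x_1+a_2x_2+a_3x_3)^d$ over the $4(d+1)$ solutions of
\[
a_1^{d+1}=1,\qquad a_2^2=1,\qquad a_3^2-a_1a_2=2.
\]

The tools are classical, and we prove what we need of them.
Lemma~\ref{lem:apolarity} is the apolarity lemma and Lemma~\ref{lem:partials} is Sylvester's catalecticant bound; see~\cite{IK}.
Lemma~\ref{lem:points} combines the change of coordinates from Noether normalization with the division argument behind Alon's Combinatorial Nullstellensatz~\cite{Alon}.
Passing to the top-degree parts of the polynomials that vanish on a finite set is familiar from interpolation theory~\cite{dBR}.
Closest in method are the upper bounds for particular forms obtained from complete intersections of annihilators: those for monomials~\cite{RS,CCG}, and that of Teitler and Woo~\cite{TW} for reflection arrangements, whose points form a level set of the annihilating invariants.
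That the dimensions of derivative spaces control the structure of a form when $d\geq 2r$ was shown with schemes in~\cite{BB}.
Our contribution is the observation that a dimension count supplies a small enough triangular system for every form of border rank $r$, in every degree.

\section{Debordering through partial derivatives}

\subsection{Definitions}

Let $S=\bbC[x_1,\dots,x_n]$ and $T=\bbC[y_1,\dots,y_n]$, and let $S_e$ and $T_e$ be their spaces of forms of degree $e$.
For $P\in T$, we write $P_{[m]}$ for the homogeneous component of degree $m$.
Degree means total degree unless a variable is named, and $\deg 0=-\infty$.

\begin{definition}
For $P\in T$ and $f\in S$, put $P\cdot f=P(\partial/\partial x_1,\dots,\partial/\partial x_n)f$.
The \emph{annihilator} of $f$ is the ideal $\Ann(f)=\{P\in T\mid P\cdot f=0\}$.
\end{definition}

A point $a\in\bbC^n$ determines the linear form $\ell_a=a_1x_1+\dots+a_nx_n$.
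By the chain rule,
\begin{equation}\label{eq:power}
P\cdot\ell_a^d=\frac{d!}{(d-e)!}\,P(a)\,\ell_a^{d-e}\qquad\text{for $P\in T_e$ and $e\leq d$.}
\end{equation}

\subsection{Two classical facts}

The first fact produces Waring decompositions from sets of points.

\begin{lemma}\label{lem:apolarity}
Let $f\in S_d$ and $X\subseteq\bbC^n$.
If every $P\in T_d$ that vanishes on $X$ lies in $\Ann(f)$, then $f$ is in the span of $\{\ell_a^d\mid a\in X\}$.
In particular, $\WR(f)\leq|X|$.
\end{lemma}
\begin{proof}
Every linear functional on $S_d$ is $g\mapsto P\cdot g$ for some $P\in T_d$, because the monomials form dual bases up to nonzero factors.
If such a functional vanishes on all $\ell_a^d$ with $a\in X$, then $P$ vanishes on $X$ by~\eqref{eq:power}, so the functional vanishes on $f$.
Hence $f$ is in the span.
Over $\bbC$, the coefficients can be absorbed into the linear forms.
\end{proof}

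The second fact is our only use of limits.

\begin{lemma}\label{lem:partials}
If $f\in S_d$ and $\bwr(f)\leq r$, then $\dim(T_e\cdot f)\leq r$ for every $e$.
\end{lemma}
\begin{proof}
For $e>d$ the space is zero.
For $e\leq d$ and a sum $g$ of at most $r$ powers $\ell_a^d$, the map $P\mapsto P\cdot g$ on $T_e$ has rank at most $r$ by~\eqref{eq:power}.
Its minors of size $r+1$ are continuous in $g$, so they also vanish for $g=f$.
\end{proof}

\subsection{Fixed-parameter debordering}\label{sec:proof}

We now construct the set of points.

\begin{lemma}\label{lem:points}
Let $J\subseteq T$ be an ideal and let $e_1,\dots,e_n$ be positive integers.
Suppose that for each $1\leq k\leq n$ and all linearly independent $z_1,\dots,z_k\in T_1$, the ideal $J$ contains a nonzero form of degree $e_k$ in $z_1,\dots,z_k$.
Then there is a set $X\subseteq\bbC^n$ of $e_1\cdots e_n$ points such that $P_{[m]}\in J$ whenever $P\in T$ vanishes on $X$ and $\deg P\leq m$.
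\end{lemma}
\begin{proof}
We use induction on $n$.
For $n=0$ take the one-point set $X=\bbC^0$, on which only $P=0$ vanishes.

Let $n\geq1$, put $e=e_n$, and take a nonzero form $G\in J$ of degree $e$.
The hypothesis and the conclusion are invariant under linear changes of coordinates, so we may assume $G(0,\dots,0,1)=1$.
Then $G$ is monic of degree $e$ in $y_n$.
The ideal $J\cap\bbC[y_1,\dots,y_{n-1}]$ satisfies the hypothesis with $e_1,\dots,e_{n-1}$.
Let $X'\subseteq\bbC^{n-1}$ be the set that induction gives for it.

The polynomials $G(a,t)\in\bbC[t]$ with $a\in X'$ have degree $e$, and together they have finitely many critical values.
Choose $c\in\bbC$ different from all of these.
Then each equation $G(a,t)=c$ has $e$ distinct roots, so
\[
X=\{(a,b)\in X'\times\bbC\mid G(a,b)=c\}
\]
has $e_1\cdots e_n$ points.

Let $\deg P\leq m$, and divide $P$ by $G-c$ with respect to $y_n$.
Since $G-c$ has total degree $e$, no step of the division raises the total degree.
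Thus
\begin{equation}\label{eq:division}
P=Q\,(G-c)+\sum_{j=0}^{e-1}R_j\,y_n^j,\qquad \deg Q\leq m-e,\quad\deg R_j\leq m-j,
\end{equation}
with $R_j\in\bbC[y_1,\dots,y_{n-1}]$.
Suppose that $P$ vanishes on $X$.
For each $a\in X'$, the polynomial $\sum_jR_j(a)t^j$ has degree less than $e$ and has $e$ distinct roots, so it is zero.
Hence every $R_j$ vanishes on $X'$, and $(R_j)_{[m-j]}\in J$ by the choice of $X'$.
Taking components of degree $m$ in~\eqref{eq:division} gives
\[
P_{[m]}=Q_{[m-e]}\,G+\sum_{j=0}^{e-1}(R_j)_{[m-j]}\,y_n^j\in J.\qedhere
\]
\end{proof}

It remains to choose the degrees $e_k$ for the annihilator of $f$.

\begin{theorem}\label{thm:partials}
Let $d,r\geq1$, and let $f\in S_d$ satisfy $\dim(T_e\cdot f)\leq r$ for every $e$.
Then
\[
\WR(f)\leq\binom{2r-2}{r-1}\cdot(d+1).
\]
\end{theorem}
\begin{proof}
We check the hypothesis of Lemma~\ref{lem:points} for $J=\Ann(f)$, with $e_1=d+1$ and $e_{k+1}=\lceil r/k\rceil$ for $k\geq1$.
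For a single $z\in T_1$ we have $z^{d+1}\cdot f=0$.
For linearly independent $z_0,\dots,z_k\in T_1$ and $e=\lceil r/k\rceil$, consider the monomials
\[
z_0^e\qquad\text{and}\qquad z_0^{e-j}z_i^j\quad(1\leq i\leq k,\ 1\leq j\leq e).
\]
There are $ke+1>r\geq\dim(T_e\cdot f)$ of them, so a nonzero linear combination of them annihilates~$f$.

Let $X$ be the set given by Lemma~\ref{lem:points}.
If $P\in T_d$ vanishes on $X$, then $P=P_{[d]}\in\Ann(f)$, so Lemma~\ref{lem:apolarity} applies.
Since $\lceil r/k\rceil=1$ for $k\geq r$, we obtain
\[
\WR(f)\leq|X|\leq(d+1)\prod_{k=1}^{r-1}\left\lceil\frac rk\right\rceil\leq(d+1)\prod_{k=1}^{r-1}\frac{r-1+k}{k}=(d+1)\binom{2r-2}{r-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $r=0$, then $f=0$.
Otherwise Lemma~\ref{lem:partials} and Theorem~\ref{thm:partials} give $\WR(f)\leq4^{r-1}(d+1)\leq4^r\cdot d$.
\end{proof}

\subsection{Sharper bounds}\label{sec:sharper}

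The same construction gives more if we use all monomials in $z_0,\dots,z_k$ and discard redundant points.

\begin{definition}
For $r,k\geq1$, let $\delta_k$ be the least $e\geq1$ with $\binom{e+k}{k}>r$.
Put $N(r)=\delta_1\cdots\delta_{r-1}$.
\end{definition}

We have $\delta_1=r$, and the count of monomials above shows that $\delta_k\leq\lceil r/k\rceil$.
Moreover, $\delta_k\leq2$ once $k\geq\sqrt{2r}$.
Therefore
\[
N(r)\leq\binom{2r-2}{r-1}\qquad\text{and}\qquad N(r)\leq r^{\sqrt{2r}}\,2^r=2^{r+o(r)}.
\]

\begin{theorem}\label{thm:sharper}
Under the hypothesis of Theorem~\ref{thm:partials}, and in particular if $\bwr(f)=r\geq1$, we have
\[
\WR(f)\leq N(r)\cdot d.
\]
\end{theorem}
\begin{proof}
Suppose first that $r\leq2$.
As $\dim(T_1\cdot f)\leq r$, in suitable coordinates $f$ involves at most $r$ variables.
The forms of degree $d$ in $r$ variables are spanned by powers, by Lemma~\ref{lem:apolarity} with $X=\bbC^r$.
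So $\WR(f)\leq1$ if $r=1$, and $\WR(f)\leq d+1\leq2d$ if $r=2$.

Now let $r\geq3$.
We may assume $n\geq2$, since otherwise $\WR(f)\leq1$.
There are $\binom{e+k}{k}$ monomials of degree $e$ in $z_0,\dots,z_k$, so the proof of Theorem~\ref{thm:partials} works with $e_{k+1}=\delta_k$.
For the resulting set $X$, let $h_X(m)$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $m$.
The span of $\{\ell_a^d\mid a\in X\}$ contains $f$ and, by~\eqref{eq:power}, has dimension at most $h_X(d)$.
Thus $\WR(f)\leq h_X(d)$.

Equation~\eqref{eq:division} shows that $h_X(m)\leq\sum_{j=0}^{e_n-1}h_{X'}(m-j)$.
By induction on $n$, the value $h_X(m)$ is at most the number of integer vectors $\alpha$ with $0\leq\alpha_k<e_k$ and $\alpha_1+\dots+\alpha_n\leq m$.
Take $m=d$.
There are at most $N(r)$ choices of $(\alpha_2,\dots,\alpha_n)$.
The choice $(0,\dots,0)$ leaves $d+1$ values for $\alpha_1$.
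The choice $(2,0,\dots,0)$, available because $e_2=r\geq3$, leaves $d-1$.
Every other choice leaves at most $d$, so the total is at most $N(r)\cdot d$.
\end{proof}

Using the Blekherman--Teitler theorem on maximum rank, \cite[Cor.~15]{DGIJL} reduces the coefficient $\binom{2r-2}{r-1}$ to $2\lceil\frac1r\binom{2r-2}{r-1}\rceil=4^{r-o(r)}$.
That refinement is smaller than $N(r)$ for some small $r$, such as $r=3$, while Theorem~\ref{thm:sharper} is stronger for all sufficiently large $r$.

\end{document}
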